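\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\stmt}[2]{\par\smallskip\noindent\textbf{#1.} {\itshape #2}\par\smallskip}
\newcommand{\done}{\hfill$\square$\par\smallskip}

\begin{document}

\title{Complete localization and absence of thermalization\\ in periodically modulated speckle potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic modulation of a disordered 1D lattice hybridizes its Anderson modes.
For optical speckle potentials, simulations show Floquet states that become sparse,
spread across the spectrum of the stationary Hamiltonian, and appear to thermalize.
We determine what happens in the thermodynamic limit, for every intensity, aperture, driving frequency and amplitude.
We prove that the Floquet states of the infinite lattice form a basis and decay exponentially.
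On a chain of $N$ sites, their participation numbers stay of order one in both the direct and the stationary basis,
while their width in the stationary basis is of order $N$ at any nonzero amplitude.
The system does not thermalize: above any given energy there remains a positive fraction of the Floquet states.
The proofs need no small parameter and no independence of the on-site energies.
\end{abstract}

\maketitle

Interference confines a quantum particle on a one-dimensional random lattice, however weak the disorder.
This effect, Anderson localization \cite{And58}, has been imaged with cold atoms in laser speckle \cite{Billy}.
For static potentials it has been proved for independent and for broad classes of Markov on-site energies
(see Ref.~\cite{PS} and references therein), and for certain long-range correlated ones at strong disorder \cite{vDK}.

A periodic drive opens new channels for the particle.
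Numerical and semi-analytical studies of uncorrelated disorder find that slow driving lengthens the localized states without destroying them \cite{Martinez,Agarwal}.
Localization was proved at strong disorder for drives that decay in space \cite{SW,BW}.
Ducatez and Huveneers \cite{DH} treated a drive acting on every site, again at strong disorder and above a frequency threshold.
Banded unitary models with random phases were treated in Ref.~\cite{HJS}.
These proofs all rely on independent random variables.

Speckle is correlated, and its correlations produce an effective mobility edge \cite{Lugan}.
Vershinina \textit{et al.} \cite{V} simulated a modulated speckle lattice of up to $6400$ sites and found hybridization across this edge.
From the numerics and a first-order perturbative estimate they inferred that the Floquet states stay localized in space
but acquire a width of order $N$ in the stationary basis.
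They also reported traits of thermalization in the period-averaged energies.

Does localization survive resonances of all orders and at all distances?
How strong must the drive be to spread the states over the stationary basis?
Do the energies concentrate as $N\to\infty$?
Two obstacles stand in the way of the usual methods.
The driven problem has infinitely many channels, so it has no finite transfer matrices.
Moreover, speckle is band-limited. At the aperture of Ref.~\cite{V} each on-site energy is a function of the others and cannot be averaged over separately.

This Letter answers the three questions for all values of the parameters.
Theorem~1 establishes complete localization, Theorem~2 gives the scaling of the localization measures in both bases,
and Theorem~3 excludes thermalization.
We know of no earlier proof of these statements for the modulated speckle lattice.

The model is
\begin{equation}
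i\dot\psi_j=(H(t)\psi)_j=f(t)\epsilon_j\psi_j+\tfrac12(\psi_{j+1}+\psi_{j-1}),
\label{model}
\end{equation}
on $\Z$ or on an interval with zero boundary conditions.
An overbar denotes the average over $0\le t\le T=2\pi/\omega$.
The waveform $f$ is any real, bounded, measurable, $T$-periodic function with $\bar f=1$ and $f\neq0$ almost everywhere.
This includes $f=1+A\cos\omega t$ for every real $A$.
The stationary Hamiltonian $H_0$ corresponds to $f=1$.

The on-site energies are $\epsilon_j=a(j)^2+b(j)^2$.
The field quadratures $a,b$ are independent copies of a real centered stationary Gaussian process with
\begin{equation}
\E\,a(x)a(0)=\frac12\int_{-\kappa}^{\kappa}\sigma(q)e^{iqx}\,dq .
\label{cov}
\end{equation}
Here $\sigma$ is even, continuous and positive on $(-\kappa,\kappa)$, and $\int\sigma=I_0<\infty$ is the mean intensity.
Constant $\sigma$ gives the sinc correlations of Ref.~\cite{V}, whose simulations correspond to $\kappa=\pi/4$.
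Almost surely (a.s.) $a$ and $b$ are entire functions, polynomially bounded on $\Z$.
The pair $(a,b)$ is mixing under translations, and its values at distinct sites have a nondegenerate joint law.
Hence the $\epsilon_j$ are a.s.\ all distinct, and $\sup_{j>0}|\epsilon_j-\epsilon_{j+1}|=\infty$.

The Dyson series in the hopping defines the propagator $U(t,t')$ and gives, for any real potential,
\begin{equation}
|\langle i|U(t,t')|j\rangle|\le\sum_{n\ge|i-j|}|t-t'|^n/n!\,.
\label{dyson}
\end{equation}
A normalized eigenvector of $U_T=U(T,0)$ with eigenvalue $e^{-isT}$ yields the periodic Floquet state $\Phi(t)=e^{ist}U(t,0)\Phi(0)$.
The quasi-energy $s$ is defined modulo $\omega$.
We write $\Pi(B)$ for the spectral projection of $U_T$ onto a Borel set $B$ of quasi-energies.

On $N$ sites we use the measures of Ref.~\cite{V}.
Let $P$ be the period average of $1/(N\sum_j|\Phi_j|^4)$, and $m_2$ the period average of the variance of $j$ under $|\Phi_j|^2$.
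The effective width is $L=\sqrt{12m_2}/N$ and the compactness index is $\zeta=(NP)^2/m_2$.
Primes denote the same quantities in the eigenbasis $\chi^{(k)}$ of $H_0$, ordered by energy.
In case of degeneracy, the Floquet basis is chosen by any fixed measurable rule.

\stmt{Theorem 1}{Almost surely, $U_T$ has pure point spectrum on $\ell^2(\Z)$, with finite multiplicities.
Every Floquet state satisfies $\sup_t|\Phi_j(t)|\le Ce^{-\gamma|j|}$ with some $C,\gamma>0$ depending on the state.
The mean density of quasi-energies, $B\mapsto\E\langle0|\Pi(B)|0\rangle$, is absolutely continuous.}

In particular, every wave packet stays confined: $\sup_t\sum_{|j|>R}|\psi_j(t)|^2\to0$ as $R\to\infty$.

\stmt{Theorem 2}{Suppose $f$ is not a.e.\ constant.
Let $p_N(C)$ be the expected fraction of Floquet states on $N$ sites for which one of the numbers
\[
NP,\quad NL,\quad \zeta,\quad NP',\quad L',\quad N^2\zeta'
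\]
lies outside $[1/C,C]$. Then
\[
\lim_{C\to\infty}\limsup_{N\to\infty}p_N(C)=0 .
\]}

Thus $L'\sim1$ needs neither slow nor strong driving. It holds for every $A\ne0$ and every $\omega$.

The proof of Theorem~1 has two parts.
First, rare steep steps of the potential force exponential decay outside a null set of quasi-energies.
Decoupling by high barriers is an idea of Simon and Spencer \cite{SS}, and we combine it with fractional moments \cite{AM} taken in the quasi-energy.
Second, this null set carries no spectral weight.
That part follows the spectral averaging strategy of Kotani and of Simon and Wolff \cite{Kotani,SiW}, with shifts of a Gaussian field as in Ref.~\cite{FHLM}.
Here the available perturbations have infinite range and no definite sign, and Lemma~5 takes the place of positivity.

We begin with an arbitrary real potential.
Let $K=-i\partial_t+H(t)$ act on $T$-periodic functions \cite{Sambe}, so that each site carries the space $L^2([0,T],dt/T)$.
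Write $\Lambda=(x,y)$ for the sites strictly between $x$ and $y$, and $G_\Lambda(i,j)$ for the operator-valued entries of $G_\Lambda=(K_\Lambda-s)^{-1}$.
The effective hopping across $\Lambda$ is
\[
\tau(\Lambda)=\tau(x,y)=\tfrac14\|G_\Lambda(x+1,y-1)\|,
\]
with $\tau(x,x+1)=\frac12$.
The resolvent identity on the two bonds adjacent to $m\in\Lambda$ gives
\begin{equation}
\tau(x,y)\le\tau(x,m)\,\|G_\Lambda(m,m)\|\,\tau(m,y).
\label{cut}
\end{equation}
If $Ku=su$ on $\Lambda$, then
$u_m=-\frac12G_\Lambda(m,x+1)u_x-\frac12G_\Lambda(m,y-1)u_y$. Therefore
\begin{align}
\|u_m\|&\le\|G_\Lambda\|\,(\|u_x\|+\|u_y\|),\label{P1}\\
\|u_m\|&\le\|G_\Lambda\|\,[\tau(x,m)\|u_x\|+\tau(m,y)\|u_y\|].\label{P2}
\end{align}

To describe a step of height $\eta$, set $F(t)=\int_0^tf$ and
\[
\beta(\eta)=\frac1T\max_{0\le t_1\le t_2\le T}\Big|\int_{t_1}^{t_2}e^{i\eta F(t)}dt\Big|\le1 .
\]
As $F$ is Lipschitz with $F'\ne0$ a.e., the image of Lebesgue measure under $F$ is absolutely continuous.
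The Riemann--Lebesgue lemma and equicontinuity in $t_1,t_2$ then give $\beta(\eta)\to0$ as $|\eta|\to\infty$.
Below, $\langle\cdot\rangle_s$ is the average over $0\le s<\omega$, and $C$ may change from line to line.

\stmt{Lemma 1}{With $C$ depending only on $T$:
(a) $\langle\|G_\Lambda(i,j)\|^{1/2}\rangle_s\le C$;
(b) if $j,j+1\in\Lambda$, then $\tau(\Lambda)\le\beta(\epsilon_j-\epsilon_{j+1})Y(s)$, where $\langle\ln_+^2Y\rangle_s\le C$.}

\textit{Proof.}
Solving the periodic problem on $\Lambda$ shows that $G_\Lambda$ has the kernel
\begin{equation}
ie^{is(t-t')}U(t,0)\big[(1-e^{isT}U_T)^{-1}-1_{t<t'}\big]U(0,t')
\label{kernel}
\end{equation}
with respect to $dt'$.
The second term contributes at most $T$ to the norm.
Up to unitary factors, the $(i,j)$ entry of the first is $T\sum_lX_l/(1-e^{i(s-s_l)T})$.
Here $s_l$ are the quasi-energies, and $X_l$ is an $s$-independent rank-one operator of norm $\|\Phi^{(l)}_i\|\|\Phi^{(l)}_j\|$.
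Completeness gives $\sum_l\|X_l\|\le1$.
Kolmogorov's inequality for Cauchy integrals \cite{Duren} states that, for complex numbers $x_l$,
\[
\Big\langle\Big|\sum_l\frac{x_l}{1-e^{i(s-s_l)T}}\Big|^{1/2}\Big\rangle_s\le C\Big(\sum_l|x_l|\Big)^{1/2}.
\]
Take for $x_l$ the Hilbert--Schmidt product of $X_l$ with a standard complex Gaussian vector in the span of these operators.
Averaging over that vector proves (a).

For (b), let $G_j$ be the one-site resolvent and $\alpha_j=(1-e^{i(s-\epsilon_j)T})^{-1}$, so that $|\alpha_j-1|=|\alpha_j|$.
By Eq.~(\ref{kernel}), the kernel of $G_jG_{j+1}$ is an integral of $e^{i(\epsilon_j-\epsilon_{j+1})F}$ against a step function.
That function has at most three pieces, each of modulus $|\alpha_j\alpha_{j+1}|$. Hence
\[
\|G_jG_{j+1}\|\le3T^2|\alpha_j\alpha_{j+1}|\,\beta(\epsilon_j-\epsilon_{j+1}).
\]
The entry $X=G_{\{j,j+1\}}(j,j+1)$ obeys $X=-\frac12G_jG_{j+1}(1-\frac12X)$.
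Apply Eq.~(\ref{cut}) at $j-1$ and $j+2$, omitting a cut that falls on an endpoint.
This bounds $\tau(\Lambda)$ by $\beta$ times a bounded number of factors, each with a bounded moment of order $1/2$ by (a).\done

Call the intervals $(i2^k,(i+1)2^k)$, $i\in\Z$, the blocks of generation $k$, and let $J_n^\pm=\pm(2^n,2^{n+1})$.
For a block $\Lambda$ with midpoint $m$, put $d(\Lambda)=\ln_+\|G_\Lambda(m,m)\|$.
Repeated bisection with Eq.~(\ref{cut}) gives $\ln\tau(J)\le Q_k(J)$ for $J=J_n^\pm$ and $2\le k\le n$, where
\[
Q_k(J)=\!\!\sum_{\substack{\Lambda\subseteq J\\ {\rm gen}\,\Lambda=k}}\!\!\ln[\tau(\Lambda)+2^{-k}]
+\!\!\sum_{\substack{\Lambda\subseteq J\\ {\rm gen}\,\Lambda>k}}\!\!d(\Lambda).
\]
For integer $R$ let $\mathcal A_R=\{j:\sqrt R\le|j|\le R\}$, and let $\Gamma(R)$ be the largest $\|G_\Lambda\|$ over intervals $\Lambda\subset\mathcal A_R$.
Norms of resolvents that do not exist count as infinite.
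We call $s$ \textit{regular} for $\epsilon$ if, for some $k\ge2$ and both signs,
\begin{equation}
\limsup_{R\to\infty}\frac{\Gamma(R)}{R^5}<\infty,\qquad
\limsup_{n\to\infty}\frac{Q_k(J_n^\pm)}{2^n}<0 .
\label{reg}
\end{equation}
This property is Borel in $(s,\epsilon)$ and $\omega$-periodic in $s$.

\stmt{Lemma 2}{For almost every speckle potential, Lebesgue-almost every $s$ is regular.}

\textit{Proof.}
$K_\Lambda$ has at most $|\Lambda|$ spectral points per period $\omega$.
So $\|G_\Lambda\|>R^5$ on a set of measure at most $2|\Lambda|R^{-5}$, and $\Gamma(R)>R^5$ on a set of measure $O(R^{-2})$.
The Borel--Cantelli lemma gives the first condition.

For a block of generation $k$ set
\begin{align*}
\beta_\Lambda&=2^{-k}+\min_{j,j+1\in\Lambda}\beta(\epsilon_j-\epsilon_{j+1}),\\
\rho(\Lambda)&=\ln_+\{[\tau(\Lambda)+2^{-k}]/\beta_\Lambda\}.
\end{align*}
By Lemma~1, $\langle\rho^2\rangle_s$ and $\langle d^2\rangle_s$ are bounded uniformly in the block and the potential.
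Take the mean of $\rho$ over the generation-$k$ blocks in $J_n^\pm$, and let $\rho_k^*$ be its supremum over $n\ge k$ and both signs.
Define $d_k^*$ in the same way.
Each such mean is at most twice a Birkhoff average for the shift by $\pm2^k$.
The $L^2$ maximal ergodic inequality thus bounds $\E\langle\rho_k^*\rangle_s$ and $\E\langle d_k^*\rangle_s$ uniformly in $k$.
Birkhoff's theorem, applied to $\ln\beta_\Lambda$, gives
\begin{gather*}
\limsup_{n}2^{k-n}Q_k(J_n^\pm)\le\E\ln\beta_{(0,2^k)}+Z_k,\\
Z_k=\rho_k^*+\sum_{k'>k}2^{k-k'}d_{k'}^* .
\end{gather*}
Since $\E\langle Z_k\rangle_s\le C$, Fatou's lemma shows that $\liminf_kZ_k<\infty$ for almost every $(s,\epsilon)$.
The steps of $\epsilon$ are unbounded, so $\beta_{(0,2^k)}\downarrow0$ a.s.\ and $\E\ln\beta_{(0,2^k)}\to-\infty$.
Hence the right side is negative for some $k$.\done

Regularity is stable under small changes of the potential and the quasi-energy.
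We call a real sequence $w$ \textit{rapid} if it decays faster than every power of $|j|$.

\stmt{Lemma 3}{Let $s$ be regular for $\epsilon$. Then $s$ is regular for $\epsilon+w$ for every rapid $w$.
There are also $\gamma,R_0>0$ with the following property. Suppose that $R_1\ge R_0$ and that
\begin{equation}
|s'-s|+\|f\|_\infty\max_{j\in\mathcal A_R}|w_j|\le R^{-11}
\label{small}
\end{equation}
for all $R\ge R_1$. If $Ku=s'u$ for the potential $\epsilon+w$, and $\|u_j\|\le1+|j|$, then
$\|u_j\|\le e^{-\gamma|j|}$ for $|j|\ge2R_1$.}

\textit{Proof.}
Suppose Eq.~(\ref{small}) holds at one large $R$.
By the resolvent identity, each $G_\Lambda$ with $\Lambda\subset\mathcal A_R$ changes by $O(R^{10}R^{-11})$.
For $R=2^{n+1}$, the sum $Q_k(J_n^\pm)$ has at most $2^n$ terms, each $2^k$-Lipschitz in such a $G_\Lambda$.
So $2^{-n}Q_k$ changes by $O(1/R)$.
A rapid $w$ with $s'=s$ satisfies Eq.~(\ref{small}) for all large $R$, which proves the first claim.

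It also follows that, for some $\gamma>0$, the perturbed quantities obey
\begin{equation}
\Gamma(R)\le R^6,\qquad \tau(J_n^\pm)\le e^{-5\gamma2^n}\ \ \text{if }R=2^{n+1},
\label{good}
\end{equation}
at every $R\ge R_0$ where Eq.~(\ref{small}) holds.
Let $j\ge2R_1$ and $2^n\le j<2^{n+1}$.
Use Eq.~(\ref{P2}) on $(2^{n-1},2^{n+1})$ with $m=2^n$, and on $(2^n,2^{n+2})$ with $m=2^{n+1}$.
Both values of $\|u_m\|$ are at most $Cj^7e^{-5\gamma j/4}$.
Equation~(\ref{P1}) on $J_n^+$ then gives $\|u_j\|\le Cj^{13}e^{-5\gamma j/4}\le e^{-\gamma j}$, once $R_0$ is large enough.
Negative $j$ are treated alike.\done

A Borel set of regular quasi-energies carries only point spectrum.
To see this, put $\mu_{ij}=\langle i|\Pi(\cdot)|j\rangle$ and $\mu=\sum_j\mu_{jj}/(1+j^2)$.
The densities $\phi_{ij}=d\mu_{ij}/d\mu$ satisfy $|\phi_{ij}|^2\le(1+i^2)(1+j^2)$.
For $\mu$-almost every $s$, some column $\phi=\phi_{\cdot j}(s)$ is nonzero and solves $U_T\phi=e^{-isT}\phi$, the sums converging by Eq.~(\ref{dyson}).
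Then $u=e^{ist}U(t,0)\phi$ solves $Ku=su$ and grows at most linearly.
If $s$ is regular, Lemma~3 shows that $\|u_j\|$ decays exponentially.
So does $\sup_t|u_j(t)|$, because Eq.~(\ref{model}) implies
\begin{equation}
\sup_t|u_j(t)|\le\|u_j\|+\tfrac T2(\|u_{j-1}\|+\|u_{j+1}\|).
\label{sup}
\end{equation}
Thus $\mu$-almost every regular $s$ belongs to the countable set of eigenvalues.
All normalized eigenvectors at a given regular $s$ obey one exponential bound, so the multiplicity is finite.

Let $S(\epsilon)$ be the set of $s$ that fail to be regular for some translate of $\epsilon$.
It has measure zero a.s., and it is unchanged by translations and by rapid perturbations.
It remains to prove that $\Pi(S(\epsilon))=0$.

A \textit{test function} will mean $h(z)=\int e^{iqz}\hat h(q)dq$ with $\hat h\in C_c^\infty(-\kappa,\kappa)$.
For a real test function, the Cameron--Martin theorem says that the laws of $a$ and $a+vh$ are equivalent for every real $v$, since $\int|\hat h|^2/\sigma<\infty$.
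This shift adds to $\epsilon$ the rapid sequence
\begin{equation}
w_j(v)=2v\,a(j)h(j)+v^2h(j)^2 .
\label{w}
\end{equation}
Let $U_v$ and $\Pi_v$ be the resulting Floquet operator and projections.
Duhamel's formula gives $\partial_vU_v=-iTU_vM_v$, where
\[
M_v=\overline{f(t)\,U_v(0,t)\,(\partial_vw)\,U_v(t,0)}
\]
is self-adjoint and continuous in the trace norm $\|\cdot\|_{\rm tr}$. Define the signed measure
\[
\nu_\ell(B)=\int_0^\ell\Tr[M_v\Pi_v(B)]\,dv .
\]
The next lemma is a form of the Birman--Solomyak averaging formula \cite{BS,AP}.

\stmt{Lemma 4}{The measure $\nu_\ell$ is absolutely continuous, and
\begin{equation}
\Big|\nu_\ell(B)-\frac{|B|}{\omega}\sum_jw_j(\ell)\Big|\le\frac\pi T\|U_\ell-U_0\|_{\rm tr}.
\label{flow}
\end{equation}}

\textit{Proof.}
Differentiating in $v$ and integrating gives
\[
\Tr(U_\ell^n-U_0^n)=-inT\int e^{-insT}d\nu_\ell(s),\quad n\in\Z.
\]
Krein's theorem \cite{Krein,AP} states that, for unitaries with trace class difference,
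the left side equals $n\int e^{-insT}\xi(s)ds$ for an integrable $\xi$.
Comparing Fourier coefficients proves absolute continuity.
Next write $U_\ell=U_0e^{-iTX}$ with $X$ self-adjoint and $T\|X\|_{\rm tr}\le\frac\pi2\|U_\ell-U_0\|_{\rm tr}$.
The path $U_0e^{-irTX}$, $0\le r\le1$, defines a measure $\tilde\nu$ in the same way, of total variation at most $\|X\|_{\rm tr}$.
Its Fourier coefficients with $n\neq0$ agree with those of $\nu_\ell$, so $\nu_\ell-\tilde\nu$ is uniform.
The total mass of $\nu_\ell$ is $\sum_jw_j(\ell)$, and Eq.~(\ref{flow}) follows.\done

Now consider the bounded stationary sequence
\begin{equation}
c_j=\overline{f(t)\,\big\|\Pi(S(\epsilon))\,U(0,t)|j\rangle\big\|^2}.
\label{c}
\end{equation}
The null set $S$ does not move under the shift, and $\nu_\ell(S)=0$ for all $\ell$.
So a.s.\ $\Tr[M_v\Pi_v(S)]=0$ for almost every $v>0$.
This trace is $2\sum_jc_ja(j)h(j)$, evaluated on the shifted field.
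By Fubini's theorem it vanishes a.s.\ at some fixed $v$, and by equivalence of the laws it vanishes a.s.\ at $v=0$.
The same applies to $b$. By linearity and separability, a.s.
\begin{equation}
\sum_jc_j\,a(j)h(j)=\sum_jc_j\,b(j)h(j)=0
\label{gap}
\end{equation}
for all test functions $h$ at once.

\stmt{Lemma 5}{Let $c_j$ be the translates of a bounded measurable function of $\epsilon$.
If Eq.~(\ref{gap}) holds a.s., then $\E c_0=0$.}

\textit{Proof.}
We use the classical link between a gap in the Fourier spectrum and the decay of a Cauchy transform (see, e.g., Ref.~\cite{Polt}).
For a test function with $h(0)=1$, put
\[
g_a(z)=\sum_jc_j\,a(j)\frac{h(z-j)}{z-j},
\]
and define $g_b$ likewise.
These meromorphic functions do not depend on $h$.
Indeed, if $h(0)=\tilde h(0)$, then $x\mapsto(h-\tilde h)(z-x)/(z-x)$ is a test function, and Eq.~(\ref{gap}) applies.

Let $z=x+iy$ with $|y|\ge1$, and let $0<\delta<\kappa$.
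Choose $\hat h$ supported in $\pm(\kappa-\delta,\kappa)$, with the sign of $y$.
Then $|h(z)|\le C_\delta e^{-(\kappa-\delta)|y|}/(1+x^2)$.
In the $L^4$ norm over the disorder,
\begin{equation}
\|g_a(z)\|_{L^4}\le C_\delta e^{-(\kappa-\delta)|y|},\quad
\|a(z)\|_{L^4}\le Ce^{\kappa|y|},
\label{type}
\end{equation}
and the same bounds hold for $b$.

The poles of $W=bg_a-ag_b$ cancel, so $W$ is entire.
Its $L^2$ norm is $1$-periodic in $z$ and locally bounded; near the integers this follows from Cauchy's formula.
With Eq.~(\ref{type}), this gives $\|W(z)\|_{L^2}\le C_\delta e^{\delta|y|}$ for all $z$ and $\delta$.
For any $X\in L^2$, the entire function $\E[XW(z)]$ therefore has exponential type zero and is bounded on the real axis.
By the Phragm\'en--Lindel\"of principle it is constant. Thus $W(z)=W(0)$ a.s.
In particular $W(1)=W(0)$, so $W(0)$ is translation invariant and hence nonrandom.
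The map $b\to-b$ preserves the law and every $c_j$, but reverses the sign of $W$. Hence $W=0$.

The fields $a$ and $b$ a.s.\ have no common zero, as one sees by conditioning on the countably many zeros of $a$.
So $g=g_a/a=g_b/b$ is analytic off the integers and has residue $c_j$ at $j$.
Integrate $g$ around the rectangle $[-\frac12,n-\frac12]\times[-y,y]$ and divide by $n$.
The two vertical integrals are translates of one finite random variable, so their contribution tends to zero in probability.
On the horizontal sides, $\operatorname{Re}a$ and $\operatorname{Im}a$ are independent Gaussians with variances
$\frac12\int\sigma\cosh^2(qy)dq$ and $\frac12\int\sigma\sinh^2(qy)dq$.
These are bounded below for $y\ge1$, so $\|1/a\|_{L^{4/3}}\le C$.
H\"older's inequality and Eq.~(\ref{type}) give $\E|g(x\pm iy)|\le C_\delta e^{-(\kappa-\delta)y}$.
The ergodic theorem now yields $2\pi|\E c_0|\le2C_\delta e^{-(\kappa-\delta)y}$. Let $y\to\infty$.\done

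\textit{Proof of Theorem 1.}
A bounded translation covariant operator $X$ satisfies
\[
\E\|X|0\rangle\|^2=\sum_j\E|X_{j0}|^2=\sum_j\E|X_{0,-j}|^2=\E\|X^\dagger|0\rangle\|^2 .
\]
With $X=\Pi(S)U(0,t)$, Eq.~(\ref{c}) becomes $\E c_0=\bar f\,\E\langle0|\Pi(S)|0\rangle$.
Lemma~5 and stationarity give $\Pi(S)=0$ a.s.
All spectral weight thus sits on regular quasi-energies, which proves the first two assertions.
The argument also applies to the union of $S$ with any fixed null set, which proves the third.\done

We turn to finite chains. Fix $0<\delta<\frac12$, and call a chain of $N$ sites \textit{admissible} if it contains $[-\delta N,\delta N]$.
Let $s$ be the quasi-energy of a Floquet state of the infinite lattice.
Its \textit{window} consists of the Floquet states of the chain with quasi-energies within $N^{-11}$ of $s$.
Let $\Pi_N$ project onto their span.

\stmt{Lemma 6}{Almost surely, for every such $s$, the states in the window obey one bound
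$\sup_t|\Phi_j(t)|\le Ce^{-\gamma'|j|}$, $\gamma'>0$, on all long admissible chains.
Moreover $\|\Pi_N-\Pi(\{s\})\|\to0$ along every sequence of admissible chains with $N\to\infty$.}

\textit{Proof.}
The quasi-energy $s$ is regular, and Eq.~(\ref{small}) holds with $w=0$ for all $R\le N$.
The proof of Lemma~3 gives $\|\Phi_j\|\le e^{-\gamma|j|}$ for $2R_0\le|j|\le\delta N/4$.
For large $N$ the two remaining end pieces lie in $\mathcal A_N$.
There Eqs.~(\ref{P1}) and (\ref{good}) and the zero boundary condition give
$\|\Phi_j\|\le N^6e^{-\gamma\lfloor\delta N/4\rfloor}\le e^{-\gamma\delta|j|/5}$.
Equation~(\ref{sup}) makes these bounds uniform in time.

Consequently the rank of $\Pi_N$ is bounded, and window states have convergent subsequences.
The limits are eigenvectors at $s$, because the propagators converge strongly.
Hence $\|(1-\Pi(\{s\}))\Pi_N\|\to0$.
Conversely, truncate an eigenvector at $s$ to the chain.
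By Duhamel's formula it solves the eigenvalue equation up to an error $O(e^{-\gamma\delta N})$.
So $\|(1-\Pi_N)\Pi(\{s\})\|=O(N^{11}e^{-\gamma\delta N})\to0$.\done

\textit{Proof of Theorem 2.}
Take any sequence $\Phi^N$ of states in the window of a fixed $s$.
By Lemma~6, a subsequence converges to a Floquet state $\Phi$, uniformly over a period and with any polynomial weight in $j$.
We show that along it the six numbers stay away from $0$ and $\infty$.

In the direct basis, $NP\ge1$ and $m_2$ have finite limits.
The limit of $m_2$ is positive, because no nonzero solution of Eq.~(\ref{model}) stays on one site.
This settles $NP$, $NL$ and $\zeta$.

For $NP'\ge1$, apply Theorem~1 and Lemma~6 with $f=1$, for which the $\chi^{(k)}$ are a Floquet basis.
If $t_N\to t$, then $\Phi(t)$ overlaps some eigenspace of that problem.
Hence $\Phi^N(t_N)$ keeps a positive weight on a bounded number of the $\chi^{(k)}$.
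It follows that $\sum_k|\langle\chi^{(k)}|\Phi^N(t)\rangle|^4$ is bounded below uniformly in $t$ and $N$, so $NP'$ is bounded.

For $L'$ we use the integrated density of states $\mathcal N$ of $H_0$ \cite{PF}.
It is continuous and nonrandom, and $d\mathcal N$ is the averaged spectral measure of $|0\rangle$.
The normalized eigenvalue counting functions of the chains a.s.\ converge to it uniformly.
The ratio $k/N$ is the counting function at the $k$th eigenvalue, and the truncations of $H_0$ converge in the strong resolvent sense. Therefore
\begin{equation}
(L')^2\to12\,\overline{\operatorname{Var}_{\Phi(t)}\mathcal N(H_0)} .
\label{Lprime}
\end{equation}
The level sets of $\mathcal N$ with more than one point are countably many fixed intervals of zero $d\mathcal N$ measure.
They a.s.\ carry no spectral weight.
So the limit (\ref{Lprime}) can vanish only if $\Phi(t)$ is an eigenvector of $H_0$ for all $t$.
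Eigenvalues of $H_0$ are simple and $\Phi$ is continuous, so this means $\Phi(t)=\varphi(t)\chi$ with $H_0\chi=\lambda\chi$.
Equation~(\ref{model}) then reads
\[
i\dot\varphi/\varphi=\lambda-s+[f(t)-1]\epsilon_j\quad\text{whenever }\chi_j\ne0 .
\]
This is impossible, since $\chi$ occupies at least two sites, the $\epsilon_j$ are distinct, and $f\ne1$ on a set of positive measure.
So $L'$ has a positive limit. The identity $N^2\zeta'=12(NP')^2/(L')^2$ settles the sixth number.

It remains to count states. Call a state $C$-bad if one of its six numbers lies outside $[1/C,C]$.
Let $\theta_C$ be the upper limit, as $N\to\infty$, of the maximum over admissible chains of $\sum_{C\text{-bad}}|\Phi_0(0)|^2$.
By the subsequence argument, the windows of any finitely many $s$ contain no $C$-bad state once $C$ and $N$ are large.
By Lemma~6 their weight at the origin tends to $\sum_s\langle0|\Pi(\{s\})|0\rangle$, which Theorem~1 lets us take arbitrarily close to one.
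Hence $\theta_C\to0$ a.s.
The number of bad states equals $\sum_j\sum_{C\text{-bad}}|\Phi_j(0)|^2$.
Moving the origin to each site in turn and using Fatou's lemma gives $\limsup_Np_N(C)\le2\delta+\E\theta_C$.
Let $C\to\infty$ and then $\delta\to0$.\done

Finally we examine thermalization.
The diagnostic of Ref.~\cite{V} is the period-averaged energy $E_l=\overline{\langle\Phi^{(l)}|H_0|\Phi^{(l)}\rangle}$.
Its mean over states and disorder is the infinite-temperature value $I_0$.
In a thermalizing system the $E_l$ would concentrate there as $N$ grows.

\stmt{Theorem 3}{For every real $E$,
\[
\liminf_{N\to\infty}\frac1N\,\E\,\#\{l:E_l>E\}>0 .
\]
For every $N$, the expected fraction of states with $E_l\le2I_0+1$ is at least $1/2$.}

\textit{Proof.}
The second claim is Markov's inequality, since $E_l\ge-1$.
For the first, the idea is that raising one speckle grain pushes quasi-energies around the circle faster than states of bounded energy can move.

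On the infinite lattice, let $E(s)$ be the mean of $E_l$ over an orthonormal basis of the eigenspace at $s$.
By ergodicity $E_*=\sup_sE(s)$ is a.s.\ constant. Suppose it is finite.
Fix a real test function with $h(0)\neq0$.
By equivalence of the laws, for almost every field the bound $E(s)\le E_*$ also holds for $\epsilon+w(v)$ at almost every $v$.
Fix such a field.

The constants in Lemma~3 depend only on $k$, on rational bounds for the ratios in Eq.~(\ref{reg}), and on the index from which these bounds hold.
There are countably many such choices.
So there is a Borel set $B$ of regular quasi-energies, with $|B|>0$, on which $\gamma$ and $R_0$ are the same.

Let $\ell$ be large and $0\le v\le\ell$.
Equation~(\ref{w}) gives $|w_j|\le C\ell^2(1+|j|)^{-32}$, so Eq.~(\ref{small}) holds with $s'=s$ for all $R\ge\sqrt\ell$.
By Lemma~3 the range of $\Pi_v(B)$ is spanned by Floquet states with at least half their weight in $|j|\le2\sqrt\ell$.
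Since $\sum_l\|\Phi^{(l)}_j\|^2\le1$ at each site, there are $O(\sqrt\ell)$ of them.
Moreover $|\partial_vw_j|\le|h(j)|(1+\epsilon_j+w_j)$, and the hopping has norm one. Thus, for almost every $v$,
\[
|\Tr[M_v\Pi_v(B)]|\le C\sum_{s_l\in B}(2+E_l)\le C(2+E_*)\sqrt\ell ,
\]
and $\nu_\ell(B)=O(\ell^{3/2})$.

On the other hand, $\|U_\ell-U_0\|_{\rm tr}\le\sum_j\|(U_\ell-U_0)|j\rangle\|$.
By Duhamel's formula and Eq.~(\ref{dyson}), the $j$th term is at most $\min\{2,C\ell^2(1+|j|)^{-32}\}$.
The sum is therefore $O(\sqrt\ell)$, and Eq.~(\ref{flow}) gives
\[
\nu_\ell(B)=\ell^2\,\frac{|B|}{\omega}\sum_jh(j)^2+O(\ell).
\]
The two estimates contradict each other, so $E_*=\infty$.

We can now choose $R$ so that the following event has probability $p>0$.
Some eigenspace has $E(s)>E$, and each of its unit vectors has weight above $\frac12$ in $[-R,R]$.
By Lemma~6, the states of its window converge along subsequences, together with their energies, to an orthonormal basis of this eigenspace.
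So on this event every long admissible chain satisfies
\[
\sum_{l:E_l>E}\ \sum_{|j|\le R}|\Phi^{(l)}_j(0)|^2\ge\tfrac12 .
\]
Take $\delta=\frac14$, and sum the expectation over the $N/2+O(1)$ admissible positions of the origin.
Each state is counted with total weight at most $2R+1$.
The lower limit in the theorem is therefore at least $p/[4(2R+1)]$.\done

In conclusion, harmonic modulation of a 1D speckle lattice leaves every Floquet state exponentially localized, whatever its frequency and amplitude.
The same is true for any bounded waveform of mean one that is nonzero almost everywhere.
The scaling laws inferred in Ref.~\cite{V} hold at every nonzero amplitude.
Equation~(\ref{Lprime}) shows that the width of order $N$ in the stationary basis measures the energy spread of a localized state.
The peak in the energy distribution seen in that work cannot shrink to a point as the chain grows.
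Our proofs give no explicit value of the localization length, which may be very large, and no bound on the position moments of a wave packet.
Estimating this length on the two sides of the effective mobility edge is a natural next step.

\end{document}
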